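\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\OL}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\ubar}{\overline{u}}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\taubar}{\overline{\tau}}
\newcommand{\thetabar}{\overline{\theta}}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\epsbar}{\overline{\epsilon}}
\newcommand{\Ru}{R^{\mathrm{unr}}}
\newcommand{\Runiv}{R^{\mathrm{univ}}}
\newcommand{\Rloc}{R^{\mathrm{loc}}}

\newtheorem{theorem}{Theorem}
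\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Unramified deformation rings and the tensor product trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Allen and Calegari that unramified
deformation rings are finite over $W(k)$, and that global deformation rings are
finite over local ones. Their use of ordinary deformation rings and Hida theory
is replaced by an exchange of two tensor factors. After this exchange, the
minimal case of the Taylor--Wiles--Kisin method, applied to an arbitrary
automorphic lift, is enough.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $k$ of characteristic $p$, a number field $F$, and a
continuous absolutely irreducible representation
$$\rhobar: G_F \rightarrow \GL_n(k).$$
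Given a finite set $S$ of primes, consider those deformations $\rho$ for which
the field cut out by $\rho$ is unramified outside $S$ over the field cut out by
$\rhobar$. They are classified by a complete local Noetherian
$W(k)$-algebra~\cite{Mazur}, called $\Ru$ when no prime above $p$ lies in $S$,
and $\Runiv$ when all of them do. A basis of the universal deformation
determines a map $\Rloc \rightarrow \Runiv$, where $\Rloc$ is the completed
tensor product of the framed local deformation rings at the primes above $p$.
Boston's form~\cite{Boston} of the unramified Fontaine--Mazur
conjecture~\cite{FM} predicts that the universal deformation over $\Ru$ has
finite image, and therefore that $\Ru$ is finite over $W(k)$. The purpose of
this note is to reprove the following result of Allen and Calegari (Theorem~1
of~\cite{AC}).

\begin{theorem} \label{thm:one}
Let $p>2$, let $F^+$ be totally real, and let
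$\rhobar: G_{F^+} \rightarrow \GL_n(k)$ be continuous and absolutely
irreducible. Assume one of the following:
\begin{enumerate}
\item $p > 2n^2-1$, and $\ad^0 \rhobar$ is absolutely irreducible on
$G_{F^+(\zeta_p)}$.
\item $n=2$, $\rhobar$ is totally odd, and $\rhobar(G_{F^+(\zeta_p)})$ is
adequate.
\end{enumerate}
Then the maps $W(k) \rightarrow \Ru$ and $\Rloc \rightarrow \Runiv$ are finite.
\end{theorem}

The proof in~\cite{AC}, which is the only earlier one we know in this
generality, goes through ordinary families. It first produces an
\emph{ordinary} automorphic lift, by Proposition~3.3.1 of~\cite{BLGGT} in
case~(1) and by \cite{TaylorRmk,BLGGord} in case~(2). It then places the
unramified lifts inside Geraghty's local ordinary ring over an Iwasawa algebra
$\Lambda$~\cite{Geraghty}. It ends with Thorne's theorem that the global
ordinary ring is finite over $\Lambda$ (Corollary~8.7 of~\cite{Thorne}), whose
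proof combines patching with Hida theory and with Taylor's method for avoiding
Ihara's lemma~\cite{TaylorII}. Luo's recent work on Boston's conjecture for odd
two-dimensional representations of $G_\Q$ also uses ordinary
families~\cite{Luo}.

Our proof omits all three steps. It applies equally to the polarized form of
the theorem. Let $\mathcal{G}_n = (\GL_n \times \GL_1) \rtimes \{1,\jmath\}$ be
the group of~\cite{CHT}, with multiplier character $\nu$. The rings $\Ru$,
$\Runiv$ and $\Rloc$ are defined for $\mathcal{G}_n$-valued homomorphisms just
as above. For $F$ totally real or CM, we call $(s,\mu)$ an \emph{automorphic
pair} if $s: G_F \rightarrow \GL_m(\Qbar_p)$ and
$\mu: G_{F^+} \rightarrow \Qbar_p^\times$ are attached to a regular algebraic,
cuspidal, polarized automorphic representation, as in \S~2.1 of~\cite{BLGGT}.
In that case $s^c \cong s^\vee \otimes \mu$, and $s$ is finitely ramified and
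de Rham with distinct Hodge--Tate weights.

\begin{theorem} \label{thm:polarized}
Let $p>2$, and let $F$ be a CM field with $\zeta_p \notin F$. Let
$\rbar: G_{F^+} \rightarrow \mathcal{G}_n(k)$ be continuous, with
$\rbar^{-1}(\mathcal{G}_n^0(k)) = G_F$, with $\nu \circ \rbar$ totally odd, and
with $\rbar|G_{F(\zeta_p)}$ of adequate image. Assume either that
$p \ge 2(n+1)$, or that $(\rbar|G_F, \nu \circ \rbar)$ is the reduction of an
automorphic pair. Then the maps $W(k) \rightarrow \Ru$ and
$\Rloc \rightarrow \Runiv$ are finite.
\end{theorem}

The first alternative is Theorem~4 of~\cite{AC}. Theorems~\ref{thm:one}
and~\ref{thm:polarized} both reduce to a statement about one-parameter families
in characteristic $p$. Say that a continuous representation
$V: G_F \rightarrow \GL_m(k[[t]])$ is \emph{almost unramified} if it ramifies at
only finitely many primes and the inertia groups above $p$ have finite image.
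Write $\Vbar$ for its reduction modulo $t$.

\begin{theorem} \label{thm:main}
Let $p>2$, let $F$ be a CM field with $\zeta_p \notin F$, and let
$V: G_F \rightarrow \GL_m(k[[t]])$ be almost unramified. Suppose that
$\Vbar(G_{F(\zeta_p)})$ is adequate, and that there is an automorphic pair
$(s,\mu)$ with $\overline{s} \cong \Vbar$ and
$V^c \cong V^\vee \otimes \mubar$. Then $V$ has finite image.
\end{theorem}

Here is the idea. Patching, in its minimal form (Theorem~\ref{thm:minimal}),
controls only those deformations which lie on the same local components as $s$.
We know nothing about these components, and $V$ need not lie on them
(Remark~\ref{rem:steinberg}). So we tensor $s$ with an $m$-dimensional
representation $\tau$ induced from a character. After a base change, at each bad
prime $s$ and $\tau$ are residually trivial, $\tau$ is a sum of characters, and
$V$ is unramified, with Frobenius $\Phi$ say. Twisting the summands of $\tau$ by
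unramified characters moves $s \otimes \tau$ within one component. In
characteristic $p$, this component therefore contains unramified
representations with Frobenius $1 \otimes \diag(a_1,\ldots,a_m)$. Since
$1 \otimes \Phi$ is conjugate to $\Phi \otimes 1$, it will also contain
$V \otimes \taubar$. The argument is the same at the primes above $p$ and at the
others.

Theorem~\ref{thm:one} thus rests on two deep results in addition to cyclic base
change: the minimal finiteness theorem, and the existence of some automorphic
lift over some extension (Theorem~\ref{thm:potential}). We do not simplify
either of these. In particular, the published proof of the second uses an
ordinary lifting theorem at an auxiliary prime. That dependence is shared
with~\cite{AC}, because Proposition~3.3.1 of~\cite{BLGGT} is deduced from
Theorem~\ref{thm:potential}.

\medskip

Tensoring with an induced representation is a device of Harris~\cite{Harris}.
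Exchanging the factors locally, to pass between components in characteristic
zero, appears in \S~4.1 of~\cite{BLGGT} and in~\cite{CEG}. What we add is the
observation that, modulo $p$, the exchange reaches the unramified lifts from an
\emph{arbitrary} component. The passage to $\ad^0$, the return from it by class
field theory, and the use of Nakayama's lemma over $\Rloc$ are taken
from~\cite{AC}. Proving finiteness by comparing local deformation rings is also
the strategy of~\cite{AC}, and more recently of~\cite{EGPZ}. Deducing it from the
finiteness of images in characteristic $p$ goes back to de Jong~\cite{deJong}
and Khare--Wintenberger~\cite{KW}.

\section{A Local Component} \label{sec:local}

From now on $p$ is odd, and all representations are continuous. Let $\OL$ be the
ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and
residue field $k$. We enlarge $\OL$ and $k$ whenever convenient.

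Let $K$ be a finite extension of $\Q_\ell$, and let
$u: G_K \rightarrow \GL_N(\OL)$ be a representation, assumed de Rham if
$\ell = p$. Let $R^\square$ be the framed deformation ring of $\ubar$. Define
$X \subset \Spec R^\square$ to be the Zariski closure of
\begin{itemize}
\item all the $\Qbar_p$-points, if $\ell \ne p$;
\item the $\Qbar_p$-points which are de Rham with the same Hodge--Tate weights
and inertial type as $u$, if $\ell = p$.
\end{itemize}
In the second case $X$ is the spectrum of Kisin's potentially semistable
deformation ring~\cite{Kisin}. A \emph{component through $u$} is an irreducible
component $C$ of $X$ containing $u$. A lift of $\ubar$ to a ring $A$ \emph{lies
on $C$} if the map $R^\square \rightarrow A$ kills the prime ideal of $C$. We
take $\OL$ so large that the components of $X$ have geometrically irreducible
generic fibres.

Write $\ur(\Phi)$ for the unramified representation sending Frobenius to $\Phi$.

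\begin{prop} \label{prop:swap}
Let $s, \tau: G_K \rightarrow \GL_m(\OL)$ be trivial modulo $\varpi$, and de
Rham if $\ell = p$. Suppose that $\tau = \diag(\theta_1,\ldots,\theta_m)$ is
diagonal. Then there is a component $C$ through $s \otimes \tau$ on which
$\ur(\Phi) \otimes 1_m$ lies for every $\Phi \in 1 + tM_m(k[[t]])$.
\end{prop}

\begin{proof}
Let $D$ be the $\varpi$-adic completion of the coordinate ring of $\GL_{m^2}$
over $\OL$, and let $g \in \GL_{m^2}(D)$ be the tautological element. Since $D$
is $\OL$-flat and $D/\varpi$ is a domain, both $D$ and
$B = D[[x_1,\ldots,x_m]]$ are domains. Consider the representation
$$u_B = g \cdot \Bigl( s \otimes
\diag\bigl(\theta_1 \ur(1+x_1), \ldots, \theta_m \ur(1+x_m)\bigr) \Bigr)
\cdot g^{-1}$$
over $B$. It is trivial modulo $J = (\varpi,x_1,\ldots,x_m)$. Modulo any power
of $J$, its entries therefore generate a finite local $\OL$-algebra with residue
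field $k$, so $u_B$ comes from a map $R^\square \rightarrow B$.

At a continuous $\Qbar_p$-point of $B$, the representation $u_B$ becomes a
conjugate of $\bigoplus_j s \otimes \theta_j \chi_j$ with each $\chi_j$
unramified, and this is a point of $X$. No nonzero element of $B$ vanishes at
all such points, because $D[1/p]$ is a reduced affinoid algebra. Hence $\Spec B$
maps into $X$. Being irreducible, it maps into one irreducible component $C$.
Setting $g=1$ and all $x_j = 0$ shows that $C$ passes through $s \otimes \tau$.

Let $Y = h \, \diag(y_1,\ldots,y_m) \, h^{-1}$ be a diagonalizable matrix over
$\kbar$, and let $w$ be the permutation matrix which exchanges the two tensor
factors. The specialization
$$\varpi \mapsto 0, \qquad g \mapsto (h \otimes 1_m) w, \qquad
x_j \mapsto y_j t$$
takes $u_B$ to $\ur(1+tY) \otimes 1_m$, which therefore lies on $C$.

Finally, let $Z = (z_{ij})$ be an $m \times m$ matrix of variables. The lift
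$\ur(1+Z) \otimes 1_m$ defines a map $R^\square \rightarrow k[[z_{ij}]]$. Let
$P = \sum_d P_d$, with $P_d$ homogeneous of degree $d$, be the image of an
element of the ideal of $C$. We have just seen that $\sum_d P_d(Y) t^d = 0$ for
every diagonalizable $Y$. Such $Y$ are Zariski dense in $M_m(\kbar)$, so $P=0$.
Now put $Z = \Phi - 1$.
\end{proof}

\begin{remark} \label{rem:steinberg}
The factor $\tau$ cannot be dropped. Suppose that $m=2$, that $\ell \ne p$, and
that $s$ has nonzero monodromy. On the component through $s$, the eigenvalues of
Frobenius have ratio $q$, the order of the residue field of $K$. A general
$\ur(\Phi)$ does not satisfy this relation.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

A finite subgroup $H \subset \GL_N(\kbar)$ is \emph{adequate} if $p \nmid N$, if
$H^1(H, M_N(\kbar)) = 0$ for the conjugation action, and if the elements of $H$
of order prime to $p$ span $M_N(\kbar)$. This agrees with the definition
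in~\cite{Thorne}, by Lemma~A.1 of the appendix to that paper.

We shall use the following minimal finiteness theorem. For potentially
crystalline $u$ it is Theorem~10.1 of~\cite{Thorne}. In the stated generality it
is found in~\cite{CEG}, in the subsection ``Automorphy lifting and adequate
representations''.

\begin{theorem} \label{thm:minimal}
Let $F$ be a CM field with $\zeta_p \notin F$, and let $(u,\mu)$ be an
automorphic pair over $F$, defined over $\OL$, with $\ubar(G_{F(\zeta_p)})$
adequate. Let $S$ be a finite set of primes of $F^+$, all split in $F$, which
contains the primes above $p$ and those at which $u$ or $\mu$ ramifies. For
$v \in S$, choose a prime $\tilde{v}|v$ of $F$ and a component $C_v$ through
$u|G_{F_{\tilde{v}}}$. Then the ring classifying $\mu$-polarized deformations of
$\ubar$ which are unramified outside $S$ and lie on $C_v$ for all $v \in S$ is
finite over $\OL$.
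\end{theorem}

Here any deformation $U$ with $U^c \cong U^\vee \otimes \mu$ is $\mu$-polarized,
that is, it extends to a $\mathcal{G}_N$-valued deformation with multiplier
$\mu$. Indeed, by Schur's lemma the corresponding pairing is unique up to a
unit. It may thus be scaled to lift the symmetric pairing on $\ubar$, and it is
symmetric up to a sign, which is $+1$ because $p$ is odd.

We also need two standard lemmas. The second is Lemma~A.3.1 of~\cite{BLGGU2}.

\begin{lemma} \label{lem:inertia}
Let $V$ be an almost unramified representation of the Galois group of a number
field. Then every inertia group has finite image. If $V$ is a character, it
takes values in $k^\times$.
\end{lemma}

\begin{proof}
At a prime not above $p$, pass to a finite extension over which $\Vbar$ is
trivial. The image of inertia is then topologically generated by a matrix $T$
conjugate to $T^q$ for some $q>1$. The eigenvalues of $T$ are roots of unity, so
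$T$ has finite order, as we are in characteristic $p$. If $V$ is a character,
some power of it is consequently unramified at all primes. So $V$ has finite
order by class field theory, and $1 + tk[[t]]$ is torsion free.
\end{proof}

\begin{lemma} \label{lem:adequate}
Let $\alpha$ and $\beta$ be representations of a group $\Gamma$ over $\kbar$
with finite image. If $\alpha(\Gamma)$ is adequate, $\beta(\Gamma)$ has order
prime to $p$, and $\beta|\ker \alpha$ is irreducible, then
$(\alpha \otimes \beta)(\Gamma)$ is adequate.
\end{lemma}

\begin{proof}
We may assume that $\alpha \oplus \beta$ is faithful. Then
$\Delta = \ker \alpha$ has order prime to $p$, so $p \nmid \dim \beta$. As
$\ad(\alpha \otimes \beta)^\Delta = \ad \alpha$, we have
$H^1(\Gamma, \ad(\alpha \otimes \beta)) = H^1(\Gamma/\Delta, \ad \alpha) = 0$,
and the vanishing passes to $(\alpha \otimes \beta)(\Gamma)$ because inflation
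is injective. If $\alpha(\gamma)$ has order prime to $p$, then so do all the
elements of $\gamma \Delta$, and their images span
$\alpha(\gamma) \otimes \ad \beta$. These subspaces span
$\ad(\alpha \otimes \beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a basis in which $s$ is defined over $\OL$ and reduces to $\Vbar$. Let
$F'$ be the extension of $F(\zeta_p)$ cut out by $\Vbar$.

\smallskip
\emph{The representation $\tau$.} Take a prime $\ell \equiv 1 \bmod 2m$
unramified in $F'$, and let $M$ be the composite of $F$ with the real subfield
of $\Q(\zeta_\ell)$ of degree $m$. Then $M$ is a CM field, cyclic of degree $m$
over $F$ and linearly disjoint from $F'$. Let $b$ be a positive integer
exceeding all differences of Hodge--Tate weights of $s$. Fix a CM type of $F$.
To the $m$ embeddings of $M$ above each of its members assign the integers
$b, 2b, \ldots, mb$, and to the conjugate embeddings assign their negatives.
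Since $M$ is CM, these are the Hodge--Tate weights of an algebraic character
$\eta$ of $G_M$.

Choose a prime $q \nmid 2p$ which splits completely in $MF'$ and above which
$\eta$ is unramified. Multiply $\eta$ by a quadratic character which ramifies at
exactly one prime $\mathfrak{q}$ of $M$ above $q$, and put
$$\theta = \eta/\eta^c, \qquad \tau = \Ind_{G_M}^{G_F} \theta,$$
using a basis in which $\tau|G_M$ is diagonal. Then $\tau^c \cong \tau^\vee$.
Above $q$, the character $\thetabar$ ramifies exactly at $\mathfrak{q}$ and
$\mathfrak{q}^c$. Its conjugates under $\Gal(M/F)$ therefore remain distinct on
$G_{MF'}$, so $\taubar|G_{F'}$ is absolutely irreducible. The image of $\taubar$
has order prime to $p$, since $p \nmid m$. By Lemma~\ref{lem:adequate},
$(\Vbar \otimes \taubar)(G_{F(\zeta_p)})$ is adequate.

The representation $u = s \otimes \tau = \Ind_{G_M}^{G_F}(s|G_M \otimes \theta)$
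is thus irreducible. It satisfies $u^c \cong u^\vee \otimes \mu$, and its
Hodge--Tate weights are distinct by the choice of $b$. Cyclic base change and
automorphic induction (Chapter~3 of~\cite{ArthurClozel}) attach an automorphic
representation to $u$, and these three properties make it respectively cuspidal,
polarized, and regular algebraic (compare the proof of Proposition~4.1.1
of~\cite{BLGGT}). Hence $(u,\mu)$ is an automorphic pair.

\smallskip
\emph{Base change.} Let $S$ consist of the primes of $F^+$ above $p$ and those
at which $F/F^+$, $V$, $s$, $\tau$ or $\mu$ ramifies. By Lemma~4.1.2
of~\cite{CHT}, there is a solvable totally real extension $L^+/F^+$ which is
linearly disjoint from any given finite extension and has any given finite
Galois extensions as its completions above $S$. Take it linearly disjoint from
the extension of $F'$ cut out by $\taubar$, and put $L = L^+F$. Then
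$\zeta_p \notin L$, the group $\ubar(G_{L(\zeta_p)})$ is adequate, and $(u,\mu)$
remains automorphic over $L$. By Lemma~\ref{lem:inertia}, we may take the
completions so large that each prime $v$ of $L^+$ above $S$ splits in $L$, and
that on $G_{L_{\tilde{v}}}$
\begin{itemize}
\item $s$ and $\tau$ are trivial modulo $\varpi$, and $\tau$ is diagonal;
\item $V = \ur(\Phi_v)$ for some $\Phi_v \in 1 + tM_m(k[[t]])$.
\end{itemize}

\smallskip
\emph{Conclusion.} For each such $v$, let $C_v$ be the component through
$u|G_{L_{\tilde{v}}}$ given by Proposition~\ref{prop:swap}. Let $R$ be the
corresponding ring of Theorem~\ref{thm:minimal} over $L$. The representation
$(V \otimes \taubar)|G_L$ is a $\mu$-polarized deformation of $\ubar|G_L$,
unramified outside $S$. At $\tilde{v}$ it equals $\ur(\Phi_v) \otimes 1_m$, which
lies on $C_v$. It therefore comes from a map $R \rightarrow k[[t]]$. Since $R$
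is finite over $\OL$, the image of this map is a finite ring, hence equal to $k$.
So $(V \otimes \taubar)|G_L$ has finite image, and so does $V$.
\end{proof}

\section{Some Consequences}

\subsection{Symplectic representations}

Let $\epsbar$ be the mod $p$ cyclotomic character. The following is part of
Theorem~3.1.2 of~\cite{BLGGT}, and holds for every odd $p$.

\begin{theorem} \label{thm:potential}
Let $F^+$ be totally real, let $F'/F^+$ be a finite Galois extension, and let
$\Vbar: G_{F^+} \rightarrow \GSp_m(k)$ have multiplier $\epsbar^{1-m}$. There is
a finite totally real extension of $F^+$, linearly disjoint from $F'$, over
which $(\Vbar, \epsbar^{1-m})$ is the reduction of an automorphic pair.
\end{theorem}

\begin{prop} \label{prop:symplectic}
Let $F^+$ be totally real, and let $V: G_{F^+} \rightarrow \GSp_m(k[[t]])$ be
almost unramified, with totally odd multiplier. If $\Vbar(G_{F^+(\zeta_p)})$ is
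adequate, then $V$ has finite image.
\end{prop}

\begin{proof}
Let $F'$ be the extension of $F^+(\zeta_p)$ cut out by $\Vbar$. We make three
successive base changes, staying linearly disjoint from $F'$. This preserves
adequacy and keeps $\zeta_p$ out of the base field.

By Lemma~\ref{lem:inertia}, the multiplier $\mubar$ of $V$ takes values in
$k^\times$. The character $\epsbar^{1-m} \mubar^{-1}$ is totally even, so the
obstruction in $H^2(G_{F^+}, \pm 1) = \mathrm{Br}(F^+)[2]$ to extracting its
square root in $\kbar^\times$ vanishes at the real places. Pass to a totally
real quadratic extension which ramifies at the primes where the obstruction is
nonzero, and at one prime unramified in $F'$. Over this field
$\epsbar^{1-m} \mubar^{-1} = \psi^2$ for some character $\psi$.

Next apply Theorem~\ref{thm:potential} to $\Vbar \otimes \psi$, and twist back
by the Teichm\"uller lift of $\psi^{-1}$. Over some totally real field $L^+$,
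the pair $(\Vbar,\mubar)$ is then the reduction of an automorphic pair. By
quadratic base change, the same holds over $L = L^+(\sqrt{-\ell})$, where $\ell$
is a prime unramified in $L^+F'$. On $G_L$ we have
$V^c \cong V \cong V^\vee \otimes \mubar$, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}} \label{sec:one}

Let $R$ be either $\Ru/p$ or $\Runiv \otimes_{\Rloc} k$. By the topological form
of Nakayama's lemma, we must show that $R$ is Artinian. If it is not, it has a
quotient which is a one-dimensional domain, with normalization $k'[[t]]$ for
some finite extension $k'/k$. We obtain a local homomorphism
$R \rightarrow k'[[t]]$ with infinite image, and hence a lift $\rho$ of
$\rhobar$ to $k'[[t]]$. For either choice of $R$, the image under $\rho$ of an
inertia group above $p$ injects into the image of $\rhobar$, so $\rho$ is almost
unramified. We claim that $\rho$ has finite image. Its traces then lie in $k'$.
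This is a contradiction, because $R$ is topologically generated by traces
(Th\'eor\`eme~2 of~\cite{Carayol}).

In case~(2), the claim is Proposition~\ref{prop:symplectic} for
$\GSp_2 = \GL_2$. For $n=1$ it is Lemma~\ref{lem:inertia}.

There remains case~(1) with $n \ge 2$, so that $p>7$. The trace form makes
$\ad^0 \rho$ an orthogonal representation of dimension $d = n^2-1$. An
absolutely irreducible subgroup of $\GL_d(k)$ is adequate when $p \ge 2(d+1)$
(Theorem~A.9 of~\cite{Thorne}), so $\ad^0 \rhobar$ has adequate image on
$G_{F^+(\zeta_p)}$. Let $F'$ be the extension of $F^+(\zeta_p)$ cut out by
$\rhobar$, and take two rational primes which split completely in $F'$. By weak
approximation, there is a cubic over $\Q$ with exactly one real root which is
irreducible modulo the first prime and has an irreducible quadratic factor
modulo the second. Its Galois group over $F'$ is $S_3$. Let
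$\sigma: G_{F^+} \rightarrow S_3 \subset \GL_2(k)$ be the associated
representation. It is absolutely irreducible on $G_{F'}$, and $\det \sigma$ is
totally odd. Thus
$$V = \ad^0 \rho \otimes \sigma$$
is symplectic with totally odd multiplier $\det \sigma$, and
$\Vbar(G_{F^+(\zeta_p)})$ is adequate by Lemma~\ref{lem:adequate}. By
Proposition~\ref{prop:symplectic}, $V$ has finite image. Hence $\rho$ is scalar
on an open subgroup, and Lemma~\ref{lem:inertia}, applied to this scalar
character, proves the claim. \qed

\subsection{Proof of Theorem~\ref{thm:polarized}}

The deformation rings are topologically generated by the traces on $G_F$ and the
values of the multiplier (Lemma~2.1.12 of~\cite{CHT}). As in \S~\ref{sec:one},
it is therefore enough to show that an almost unramified lift
$r: G_{F^+} \rightarrow \mathcal{G}_n(k'[[t]])$ of $\rbar$ has finite image. By
Lemma~\ref{lem:inertia}, its multiplier is $\mubar = \nu \circ \rbar$. The
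$\GL_n$-component $V$ of $r|G_F$ thus satisfies
$V^c \cong V^\vee \otimes \mubar$.

If $(\Vbar,\mubar)$ is the reduction of an automorphic pair, we conclude by
Theorem~\ref{thm:main}. Otherwise we use, as in~\cite{AC}, the unitary form of
Theorem~\ref{thm:potential}, namely Proposition~3.3.1 of~\cite{BLGGT}. We need
only this part of it: if $p \ge 2(n+1)$ and $\zeta_p \notin F$, then a totally
odd polarized pair $(\Vbar,\mubar)$ of dimension $n$, with
$\Vbar|G_{F(\zeta_p)}$ absolutely irreducible, becomes the reduction of an
automorphic pair over a CM extension of $F$ linearly disjoint from any given
finite extension. Take it linearly disjoint from the extension of $F(\zeta_p)$
cut out by $\Vbar$, and apply Theorem~\ref{thm:main} over that field. \qed

\end{document}
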